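\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\T{{\mathbb T}}
\newcommand\one{{\mathbf 1}}
\renewcommand\O{\Omega}
\newcommand\Obar{\overline{\Omega}}
\renewcommand\S{{\mathcal S}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A gap theorem for proper holomorphic maps]
{A gap theorem for the semigroup of proper holomorphic mappings of a finite
Riemann surface to the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite Riemann surface $\O$ of genus $p$ with $n$ boundary curves,
L.~Ahlfors proved that there is a proper holomorphic mapping of $\O$ onto the
unit disc, and A.~Gabard showed that its degree can be taken to be at most
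$p+n$. We shall prove an analogue of the Weierstrass gap theorem for such maps:
every integer greater than or equal to $n$ is the degree of one of them, with at
most $p$ exceptions. The same bound holds for the degree on any collection of
boundary curves, and it is sharp in every topological type. We next prove that,
when $n\ge2$, boundary degrees $d_1,\dots,d_n$ can be prescribed on every
surface of the given type if and only if each $d_j$ is at least $p+1$. The case
$p=0$ goes back to Bieberbach and Grunsky. We also find all the boundary degrees
on every surface of genus one. In the language of real algebraic geometry, this
classifies the separating semigroups of dividing $(M-2)$-curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The proper holomorphic mappings of a simply connected domain to the unit disc
come from finite Blaschke products, and they exist in every degree. Little is
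lost in passing to a plane domain with $n$ boundary curves. Bieberbach
\cite{Bi} and Grunsky \cite{Gr} constructed proper maps that are one-to-one on
each curve. Bell and Kaleem \cite{BK} showed how these maps generate all the
others, so that the degree on each curve may be chosen at will, and they ended
their paper by turning to finite Riemann surfaces. There, however, it is not
even known in general which degrees are possible. Our aim is to find the laws
that govern these degrees on every surface.

Throughout, $\O$ is the interior of a compact connected bordered Riemann surface
$\Obar$ of genus $p$, whose boundary $b\O$ consists of $n\ge1$ curves
$\gamma_1,\dots,\gamma_n$. We say that $\O$ has {\it type\/} $(p,n)$. Its double
$X$ has genus
$$g=2p+n-1.$$
A proper holomorphic map $f$ of $\O$ to the unit disc, or {\it proper map\/} for
short, extends meromorphically to $X$. It maps $\gamma_j$ onto the unit circle as
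an unbranched covering with some number $d_j\ge1$ of sheets, and its degree is
$d_1+\dots+d_n$. We call $d=(d_1,\dots,d_n)$ the {\it degree vector\/} of $f$.
Since proper maps can be multiplied, their degree vectors form an additive
semigroup $\S(\O)\subset\N^n$, where $\N=\{1,2,\dots\}$. This is the
{\it separating semigroup\/} of the real curve $X$, introduced by Kummer and Shaw
\cite{KS}. It is equal to $\N^n$ when $p=0$.

A heuristic example suggests what to expect when $p>0$. Delete a small disc
$|z|\le\epsilon$ about a point $P$ from a compact surface of genus $p$. A
meromorphic function whose only pole is one of order $k$ at $P$ can be scaled to
be close to $(\epsilon/z)^k$ on the boundary circle, and so it resembles a proper
map of degree $k$. By the Weierstrass gap theorem, there are $p$ values of $k$
for which no such function exists. Which values they are depends on the surface,
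but their number does not. We shall see that $p$ remains an upper bound for the
number of missing degrees, whatever the size of the boundary and however many
curves it has.

Ahlfors \cite{A} proved that there is always a proper map of degree at most
$2p+n$. Gabard \cite{Ga} lowered the bound to $p+n$, and Coppens \cite{C} showed
that this is best possible. These results concern only the least degree. Kummer
and Shaw \cite{KS} showed that $\S(\O)$ contains a translate of $\N^n$, and Magin
\cite{M} has studied its finiteness properties. Apart from the planar case, the
semigroup has been computed for hyperelliptic $X$ and for $g=3$ by Orevkov
\cite{O1}, for $g=4$ by Orevkov \cite{O2}, and for plane quintics by Magin and
Orevkov \cite{MO}. Its elements of degree $g$ are the subject of a recent paper of
Mikhalkin and Orevkov \cite{MiO}. The hyperelliptic case shows that degrees can
skip. When $n=1$ and $p\ge1$, the degrees in that case are the even numbers
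together with all the numbers from $2p$ on.

Our main theorem bounds the number of skipped degrees. If $J$ is a subset of
$\{1,\dots,n\}$, write $d_J=\sum_{j\in J}d_j$.

\begin{thm}
\label{thm1}
Let $\O$ have type $(p,n)$, and let $J\subset\{1,\dots,n\}$ have $s\ge1$
elements. With at most $p$ exceptions, every integer $k\ge s$ is equal to $d_J$
for some proper map of $\O$. In particular, at most $p$ integers $k\ge n$ fail to
be the degree of a proper map. For every $p$, $n$ and $J$, there is a surface
with exactly $p$ exceptions.
\end{thm}

Gabard's theorem is the consequence that the $p+1$ numbers $n,\dots,n+p$ cannot
all be exceptions. Our second theorem says exactly how much of the planar freedom
to prescribe boundary degrees survives in genus $p$.

\begin{thm}
\label{thm2}
Suppose $n\ge2$. A vector $d\in\N^n$ is the degree vector of a proper map on every
surface of type $(p,n)$ if and only if $d_j\ge p+1$ for each $j$. If $n=1$, then
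every positive integer $k\ge2p$ is the degree of a proper map on every surface of
type $(p,1)$.
\end{thm}

The hyperelliptic example shows that $2p$ cannot be lowered in the last statement.
In genus one, these theorems lead to a complete answer. Let $\one=(1,\dots,1)$,
and let $E_j$ be the set of $d\in\N^n$ with $d_j\ge2$.

\begin{thm}
\label{thm3}
If $\O$ has genus one, then $\S(\O)$ is one of the following sets:
\begin{enumerate}
\item $\N^n$;
\item $E_j$ for some $j$;
\item $\{\one\}\cup E_j$ for some $j$, where $n\ge3$;
\item $\{\one\}\cup(E_1\cap E_2)$, where $n=2$.
\end{enumerate}
\end{thm}

The cases $n=2$ and $n=3$ of Theorem~\ref{thm3} are contained in \cite{O1} and
\cite{O2}.

We take from Gabard \cite{Ga} the idea of applying homology to the map that sends
a divisor to the periods of its Green's potential. He used it to produce one
proper map. We shall instead show that the space of all proper maps of bounded
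degree carries a long cup product, and then count degrees in the way that
Lusternik and Schnirelmann count critical values.

Section~\ref{sec2} describes proper maps by their zeros and by their poles. The
existence parts of Theorems~\ref{thm1} and~\ref{thm2} are proved in
sections~\ref{sec3} and~\ref{sec4}, and section~\ref{sec5} supplies the examples
that make both theorems sharp. Section~\ref{sec6} treats genus one, and the last
section contains some remarks. Since the planar case is known, we assume from now
on that $p\ge1$.

\section{The zeros and the poles of a proper map}
\label{sec2}
Let $z\mapsto z^*$ be the reflection of $X$ in $b\O$, let $K$ be a canonical
divisor, and let $h^0(D)$ be the dimension of the space of meromorphic functions
on $X$ with poles bounded by $D$. We shall use the Riemann--Roch theorem and
Clifford's theorem, which says that $h^0(D)\le1+\frac12\deg D$ if $D$ is effective
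and $h^0(K-D)>0$ (see \cite{FK}).

Let $H$ be the space of holomorphic $1$-forms on $X$ that are real along $b\O$.
It has real dimension $g$. If $D$ is an effective divisor with $D^*=D$, then the
forms in $H$ that vanish on $D$ make up a space of real dimension $h^0(K-D)$. Fix
a conformal metric on $X$. For $\alpha\in H$ and $x\in b\O$, let $\alpha(x)$ be the
value of $\alpha$ on the positively oriented unit tangent vector, and let
$\kappa(x)\in H^*$ be the functional $\alpha\mapsto\alpha(x)$. A nonzero
$\alpha\in H$ has an even number of zeros on each $\gamma_j$, counting
multiplicities, and $\int_{b\O}\alpha=0$.

Let $G$ be the Green's function of $\O$, and let $\omega_j$ be the harmonic
measure of $\gamma_j$. For a cycle $C$ in $\O$, the function
$$h_C(z)=\frac1{2\pi}\int_C *\,dG(\cdot,z)$$
is harmonic off $C$, vanishes on $b\O$, and jumps by an integer across $C$. It
therefore defines a smooth map of $\Obar$ to $\T=\R/\Z$, whose periods are, up to
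a fixed sign, the intersection numbers with $C$. If $C$ is homologous to
$\gamma_j$, this map is $\pm\omega_j$. Complete $\gamma_1,\dots,\gamma_{n-1}$ to a
homology basis by a canonical system $C_1,\dots,C_{2p}$ of cycles on the handles,
and define
$$\varphi=(\omega_1,\dots,\omega_{n-1},h_{C_1},\dots,h_{C_{2p}}):\Obar\to\T^g.$$
Notice that $\varphi=0$ on $b\O$. The differentials of the components of $\varphi$
are the imaginary parts of the elements of a basis of $H$. We extend $\varphi$ and
$\omega_j$ to divisors by adding their values.

The next two lemmas are classical, and we recall the reasons for them.

\begin{lem}
\label{zeros}
A nonzero effective divisor $Z$ in $\O$ is the zero divisor of a proper map if
and only if $\varphi(Z)=0$. In that case $d_j=\omega_j(Z)$.
\end{lem}

\begin{proof}
Such a map must satisfy $-\log|f|=\sum_{z\in Z}G(\cdot,z)$. It exists exactly when
the conjugate periods of this sum lie in $2\pi\Z$, that is, when $\varphi(Z)=0$.
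The period around $\gamma_j$ gives $d_j$.
\end{proof}

As in \cite{BK}, it is also useful to take the right half plane as the target.
If $|c|=1$, then $F=(c+f)/(c-f)$ has $d_j$ simple poles on $\gamma_j$ and no other
poles. By the choice of $c$, one pole can be placed at any given boundary point.
We call an identity
\begin{equation}
\label{rel}
\sum_{k=1}^m a_k\,\kappa(x_k)=0,
\end{equation}
with $m\ge1$ distinct points $x_k\in b\O$ and all $a_k>0$, a {\it positive
relation}. Its degree vector counts the points on each curve.

\begin{lem}
\label{poles}
The pole sets of the proper maps to the right half plane are the sets that carry
a positive relation.
\end{lem}

\begin{proof}
The real part of such a map is a positive combination of the Poisson kernels at
its poles. Conversely, a positive combination of Poisson kernels with a single
valued conjugate is the real part of such a map, by reflection. The conjugate
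period along $C$ of the Poisson kernel at $x$ is the inward normal derivative of
$h_C$ at $x$. This is $\alpha(x)$, where $\operatorname{Im}\alpha=dh_C$. Hence all
the periods vanish exactly when (\ref{rel}) holds.
\end{proof}

In particular, a positive relation involves every boundary curve. We shall also
need the following form of Grunsky's observation about periods (compare
\cite[section~2]{BK}).

\begin{lem}
\label{indep}
Fix $j$, and choose $b_i\in\gamma_i$ for each $i\ne j$. Then the vectors
$\kappa(b_i)$ are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\sum_{i\ne j}c_i\kappa(b_i)=0$, where the set $I=\{i:c_i>0\}$ is not
empty. Let $\alpha\in H$ have imaginary part $\sum_{i\in I}d\omega_i$. Since
$j\notin I$, the Hopf lemma shows that $\alpha<0$ on the curves in $I$ and that
$\alpha>0$ on the others. Then $\sum c_i\alpha(b_i)<0$, a contradiction.
\end{proof}

Any two fibers of a proper map $f$, extended to $X$, are linearly equivalent. We
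call $f$ {\it regular\/} if $h^0(K-2D)=0$ for a fiber $D$. A map of degree at
least $g$ is regular, because $K-2D$ then has negative degree. For vectors,
$d'\ge d$ means that $d_j'\ge d_j$ for each $j$. Perturbation arguments like the
following one appear in \cite{KS} and \cite{O1}.

\begin{lem}
\label{up}
If $d$ is the degree vector of a regular proper map, then $\S(\O)$ contains every
integer vector $d'\ge d$.
\end{lem}

\begin{proof}
Consider the left side of (\ref{rel}) as a function of the $a_k$ and the $x_k$.
The annihilator of the image of its differential consists of the $\alpha\in H$
that vanish to second order at every $x_k$. For a regular map this space is zero.
We may therefore add any finite number of new points with small positive weights,
and restore the relation by the implicit function theorem.
\end{proof}

If every proper map were regular, the existence parts of our first two theorems
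would follow from this lemma and Gabard's theorem. The hyperelliptic example shows
that irregular maps cannot be ignored. The next lemma limits how many there are.

\begin{lem}
\label{small}
Let $B_l\subset\O^l$ be the set of $l$-tuples that list the zeros, with
multiplicity, of a proper map that is not regular. Then $B_l$ is contained in a
countable union of submanifolds of real dimension at most $l$.
\end{lem}

\begin{proof}
Divide $\O^l$ into finitely many manifolds according to which coordinates
coincide. One of these consists of divisors $Z=\sum_{i=1}^k\mu_iz_i$ with distinct
$z_i$ and fixed multiplicities $\mu_i$. Put $Z_0=\sum z_i$. The cokernel of the
differential of $Z\mapsto\varphi(Z)$ is dual to the space of $\alpha\in H$ that
vanish at every $z_i$. By Riemann--Roch, the kernel has dimension
$$2k-g+h^0(K-Z_0-Z_0^*)=h^0(Z_0+Z_0^*)-1\le h^0(Z+Z^*)-1.$$
At a point of $B_l$, the divisors $Z$ and $Z^*$ are the fibers over $0$ and
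$\infty$ of an irregular map, so $h^0(K-Z-Z^*)>0$. Clifford's theorem then bounds
the dimension of the kernel by $l$. Near such a point, choose a maximal set of
components of $\varphi(Z)$ with independent differentials. Their common zero set
is a submanifold of dimension at most $l$, and it contains the nearby points of
$B_l$ with the same multiplicities.
\end{proof}

\section{Proof of the gap theorem}
\label{sec3}
Collapse each curve $\gamma_j$ to a point $P_j$. The result is a closed oriented
surface $\Sigma$ of genus $p$, on which $\varphi$ and the $\omega_j$ are
continuous. For $j=1,\dots,n-1$, choose a smooth embedded arc $\beta_j(t)$,
$0\le t\le1$, that runs from $\gamma_n$ to $\gamma_j$ and otherwise lies in $\O$.
Since $\varphi$ vanishes at both ends, $\varphi\circ\beta_j$ is a continuous
function on $\T$. Fix a point $a\in\O$ and an integer $m\ge p$. On the closed
manifold $M=\Sigma^m\times\T^{n-1}$, define
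$$\Phi(z,t)=\varphi(a)+\sum_{i=1}^m\varphi(z_i)+\sum_{j=1}^{n-1}\varphi(\beta_j(t_j)),$$
and let $W=\Phi^{-1}(0)$.

We use cohomology with real coefficients. Let $o$ be the orientation class of
$\Sigma$, let $o_i$ be its pullback to $M$ from the $i$-th factor, and put
$\eta=o_1+\dots+o_m$.

\begin{lem}
\label{cup}
The class $\eta^{m-p}$ is nonzero on every open set $U\subset M$ that contains $W$.
\end{lem}

\begin{proof}
Let $\tau_j\in H^1(M)$ be the generator that comes from the $j$-th circle. The
function $\omega_j$ is real valued on $\Sigma$, and it increases by $\delta_{jl}$
along $\beta_l$. Hence the $j$-th coordinate class of $\T^g$ pulls back under
$\Phi$ to $\tau_j$, for $j\le n-1$.

The maps $h_{C_k}:\Sigma\to\T$ define classes $e_1,\dots,e_{2p}$ in $H^1(\Sigma)$
with $e_{2k-1}e_{2k}=o$, all other products being zero apart from the reversed
ones. The last $2p$ coordinate classes of $\T^g$ pull back to
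$e_k^{(1)}+\dots+e_k^{(m)}$ plus combinations of the $\tau_j$, where the
superscript indicates the factor. Thus the orientation class $v$ of $\T^g$
satisfies
$$\Phi^*v=\pm\,\tau_1\cdots\tau_{n-1}\prod_{k=1}^{2p}
\bigl(e_k^{(1)}+\dots+e_k^{(m)}\bigr).$$
Multiply by $\eta^{m-p}$ and expand. In a nonzero term, each of the $m$ factors
$\Sigma$ receives either one of the $m-p$ copies of $\eta$ or one of the $p$ pairs
$e_{2k-1}e_{2k}$. There are $m!$ such terms, and they are all equal. Hence
\begin{equation}
\label{count}
\eta^{m-p}\,\Phi^*v=\pm\,m!\;o_1\cdots o_m\,\tau_1\cdots\tau_{n-1}\ne0.
\end{equation}

The class $v$ vanishes on $\T^g-\{0\}$, so $\Phi^*v$ vanishes on $M-W$. If two
classes vanish on two open sets respectively, then their product vanishes on the
union. Since $U$ and $M-W$ cover $M$, it follows from (\ref{count}) that
$\eta^{m-p}$ cannot vanish on $U$.
\end{proof}

A point $x=(z,t)$ of $W$ determines the $m+n$ points $a$, $z_i$ and
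$\beta_j(t_j)$. Let $Z(x)$ be the divisor formed by those that lie in $\O$. It
contains $a$, and $\varphi(Z(x))=0$ because the other points contribute nothing.
By Lemma~\ref{zeros}, it is the zero divisor of a proper map of degree at most
$m+n$. For this map,
$$d_J(x)=\omega_J(Z(x)),\qquad\text{where }\omega_J=\sum_{j\in J}\omega_j.$$
The degree on each of the $n-s$ curves outside $J$ is at least one, and so
\begin{equation}
\label{range}
s\le d_J(x)\le m+s.
\end{equation}
Let $W_c$ be the set of $x\in W$ with $d_J(x)=c$.

\begin{lem}
\label{level}
Each $W_c$ has an open neighborhood in $M$ on which $\eta$ vanishes.
\end{lem}

\begin{proof}
Suppose that $x_\nu\to x$, where $x_\nu$ and $x$ lie in $W_c$. After passing to a
subsequence, each of the $m+n$ points attached to $x_\nu$ either lies outside $\O$
for all $\nu$, or lies in $\O$ for all $\nu$ and converges in $\Obar$. The limits
that lie in $\O$ make up $Z(x)$. Now $\omega_J$ is one on the curves in $J$ and
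zero on the others. Therefore $\lim d_J(x_\nu)-d_J(x)$ is the number of points
that run from $\O$ to a curve in $J$. Since both terms equal $c$, there are no
such points.

Fix $j\in J$, and let $I(x)=\{i:z_i=P_j\}$. We have just seen that, along a
convergent sequence in $W_c$, a coordinate $z_i$ cannot tend to $P_j$ without
eventually being equal to $P_j$. Hence $I(x)$ is locally constant on $W_c$. The
sets $W_{c,I}$ on which it takes its various values $I$ are relatively open and
closed in $W_c$. Because $M$ is a metric space, they have pairwise disjoint open
neighborhoods $U_I$ in $M$.

Let $\Delta\subset\Sigma$ be an open disc about $P_j$. We may shrink $U_I$ so that
its points satisfy $z_i\in\Delta$ for $i\in I$ and $z_i\ne P_j$ for $i\notin I$.
The class $o$ vanishes on $\Delta$ and on $\Sigma-\{P_j\}$. Consequently every
$o_i$ vanishes on $U_I$, and $\eta$ vanishes on the disjoint union of the $U_I$.
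\end{proof}

We can now count degrees. Suppose that $d_J$ takes $q$ values on $W$. By
Lemma~\ref{level}, $W$ is covered by $q$ open sets on each of which $\eta$
vanishes, and so $\eta^q$ vanishes on their union. Lemma~\ref{cup} forces
$q\ge m-p+1$. The range (\ref{range}) contains $m+1$ integers, so at most $p$ of
them are missed. Since $m$ is arbitrary, this proves the existence part of
Theorem~\ref{thm1}.

\section{Proper holomorphic mappings with prescribed boundary degrees}
\label{sec4}
When $n=1$, Theorem~\ref{thm2} follows from the gap theorem. Indeed, suppose that
$k\ge2p$ is not a degree. Since $\S(\O)$ is a semigroup, each of the disjoint sets
$\{i,k-i\}$, $1\le i\le p$, contains a number that is not a degree. Together with
$k$, this gives $p+1$ exceptions, which is impossible.

Now let $n\ge2$. In view of Lemma~\ref{up}, the existence part of
Theorem~\ref{thm2} is a consequence of the following result.

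\begin{thm}
\label{thm4}
If $n\ge2$, there is a regular proper map of $\O$ with $d_j\le p+1$ for every $j$.
\end{thm}

\begin{proof}
We shall drag $p+2$ prescribed zeros from the vicinity of $\gamma_1$ to the
vicinity of $\gamma_n$, and stop when the count on $\gamma_1$ is right. Choose paths
$A_1(y),\dots,A_{p+2}(y)$ in $\O$, $0\le y\le1$, such that
\begin{equation}
\label{ends}
\sum_i\omega_1(A_i(0))>p+1\qquad\text{and}\qquad\sum_i\omega_n(A_i(1))>p+1.
\end{equation}
We use the arcs $\beta_j$ of the last section only for $2\le j\le n-1$. Let
$M'=\Sigma^p\times\T^{n-2}$, a manifold of dimension $g-1$. To a point $(y,z,t)$ of
$[0,1]\times M'$ we attach the $2p+n$ points $A_i(y)$, $z_i$ and $\beta_j(t_j)$,
and we let $Z$ be the divisor formed by those that lie in $\O$.

Write $\varphi=(\omega_1,\varphi')$, where $\varphi'$ has values in $\T^{g-1}$. Let
$\Phi_y(z,t)$ be the sum of $\varphi'$ over the $2p+n$ points, and let $u(y,z,t)$
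be the sum of $\omega_1$ over them. The real valued function $u$ is continuous,
because $\omega_1$ vanishes at both ends of each arc in use. The computation that
gave (\ref{count}), with $m=p$ and with the first circle and the first coordinate
omitted, shows that $\Phi_y:M'\to\T^{g-1}$ has degree $\pm p!$.

If $r$ is the number of the $z_i$ that equal $P_1$, then $u=\omega_1(Z)+r$. Since
$\omega_1+\dots+\omega_n=1$, we obtain
\begin{equation}
\label{budget}
u+\sum_{j=2}^n\omega_j(Z)=\deg Z+r\le2p+n.
\end{equation}
At a zero of $\Phi_y$, the numbers $\omega_2(Z),\dots,\omega_{n-1}(Z)$ are
integers, and they are positive because $Z$ is not empty. It follows from
(\ref{ends}) and (\ref{budget}) that every zero of $\Phi_1$ satisfies
$$u<2p+n-(n-2)-(p+1)=p+1.$$
On the other hand, $u>p+1$ everywhere when $y=0$.

We claim that $u=p+1$ at some zero of some $\Phi_y$. If not, the local degree over
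$0$ of $\Phi_y$ on the open set $\{u(y,\cdot)>p+1\}$ would be independent of $y$.
But this degree is $\pm p!$ for $y=0$, and it is zero for $y=1$.

At the point just found, $\omega_1(Z)=p+1-r$ is an integer, and so $\varphi(Z)=0$.
Thus $Z$ is the zero divisor of a proper map with $d_1\le p+1$. By (\ref{budget}),
$d_2+\dots+d_n\le p+n-1$. Each of these $n-1$ terms is at least one, so each is at
most $p+1$.

It remains to choose the paths and arcs so that this map is regular. Let $\chi$ be
a diffeomorphism of a neighborhood of $[0,1]\times\{0\}$ in $\R^2$ onto an open
subset of $\O$. Take
$$A_i(y)=\chi\bigl((y,0)+w_i\bigr),$$
where the $w_i\in\R^2$ are small parameters, and where $\chi(0,0)$ and $\chi(1,0)$
are so close to $\gamma_1$ and $\gamma_n$ that (\ref{ends}) holds. Similarly,
embed each $\beta_j$ in a family of arcs, depending on a real parameter $s_j$,
such that $(t_j,s_j)$ are smooth coordinates on an open strip in $\O$.

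Suppose that, for some values of the parameters, a divisor $Z$ as above is the
zero divisor of an irregular map. Let $Q$ be the set of $j$ for which
$\beta_j(t_j)$ lies in $\O$, and let $q$ be its cardinality. Then $Z$ has degree
$l\le(p+2)+p+q$, and its points form an element of $B_l$. The parameters
$w_1,\dots,w_{p+2}$ and $s_j$, $j\in Q$, are smooth functions of this element and
of $y$. By Lemma~\ref{small}, they lie in a countable union of smooth images of
manifolds of dimension at most
$$l+1\le2p+3+q.$$
However, these parameters range over an open subset of $\R^{2p+4+q}$. There are
only finitely many possibilities for $Q$ and $l$, so the bad parameters form a set
of measure zero. For any other choice, the map constructed above is regular.
\end{proof}

\section{Surfaces with the largest number of gaps}
\label{sec5}
We next show that the $p$ handles can be distributed among the boundary curves in
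any way, each handle raising the least degree on its curve by one.

\begin{thm}
\label{thm5}
Let $p=p_1+\dots+p_n$, where the $p_j$ are nonnegative integers. There is a surface
$\O$ of type $(p,n)$ such that $(p_1+1,\dots,p_n+1)$ belongs to $\S(\O)$, and such
that every $d\in\S(\O)$ satisfies $d_j\ge p_j+1$ for each $j$.
\end{thm}

\begin{proof}
For each $j$, let $Y_j$ be a compact Riemann surface of genus $p_j$, and choose a
coordinate disc $|z|\le1$ centered at a point that is not a Weierstrass point.
Then $Y_j$ carries holomorphic $1$-forms
$$\sigma_k=\bigl(z^{k-1}+O(z^{p_j})\bigr)\,dz,\qquad k=1,\dots,p_j.$$
Delete the disc $|z|\le\epsilon$, and let $\gamma_j$ be its boundary. To join $Y_j$
to $Y_{j+1}$, choose coordinates $\zeta$ and $\zeta'$ at fixed points of these
surfaces away from the discs already chosen. Delete the discs of radius
$\epsilon^{p+1}$ about these points, and glue by $\zeta\zeta'=\epsilon^{2p+2}$. The
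resulting surface $\O$ has type $(p,n)$.

Let $f$ be a proper map of $\O$, and fix $j$. In what follows, $C$ denotes
constants that depend on neither $f$ nor the small number $\epsilon$. After
composing with an automorphism of the disc, we may assume that $f$ vanishes at the
point $z=\sqrt\epsilon$ of $Y_j$. On the annulus $\epsilon\le|z|\le1$, write
$$f=\sum_{k\in\Z}c_k(\epsilon/z)^k.$$
Since $|f|=1$ on $\gamma_j$, we have $\sum|c_k|^2=1$. Since $|f|\le1$ on $|z|=1$, we
have $|c_{-k}|\le\epsilon^k$ for $k\ge1$. The normalization then gives
$|c_0|\le C\sqrt\epsilon$.

Apply Cauchy's theorem to $f\sigma_k$ on the part of $\O$ that comes from $Y_j$.
The gluing circles contribute $O(\epsilon^{p+1})$, and the integral over
$|z|=\epsilon$ is $2\pi i\,c_k\epsilon^k+O(\epsilon^{p_j+1})$. Hence
$|c_k|\le C\epsilon$ for $1\le k\le p_j$. It follows that
$\sum_{k>p_j}|c_k|^2\ge1-C\epsilon$, and so
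$$d_j=\frac1{2\pi i}\int_{\gamma_j}\bar f\,df=\sum_{k\in\Z}k|c_k|^2
\ge(p_j+1)(1-C\epsilon)-C\epsilon^2.$$
If $\epsilon$ is small enough, the integer $d_j$ is therefore at least $p_j+1$, for
every $j$ and every $f$. Finally, section~\ref{sec3} provides a proper map of
degree at most $p+n$, and its degree vector can only be $(p_1+1,\dots,p_n+1)$.
\end{proof}

Take $p_j=p$ for one index $j$. If $j\in J$, then none of the numbers
$s,\dots,s+p-1$ is a value of $d_J$ on this surface, which completes the proof of
Theorem~\ref{thm1}. Also, no vector with $d_j\le p$ occurs on it. As $j$ is
arbitrary, this completes the proof of Theorem~\ref{thm2}.

\section{Surfaces of genus one}
\label{sec6}
We now let $p=1$, so that $g=n+1$, and we prove Theorem~\ref{thm3}. Let
$\varepsilon_j$ be the $j$-th unit vector. A map with degree vector
$\one+\varepsilon_j$ has degree $g$ and is therefore regular. By Lemma~\ref{up},
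\begin{equation}
\label{orthant}
\one+\varepsilon_j\in\S(\O)\quad\text{implies}\quad E_j\subset\S(\O).
\end{equation}
We begin with the case in which $\one$ does not occur.

\begin{lem}
\label{pencil}
Suppose that $\one\notin\S(\O)$ and $\one+\varepsilon_j\in\S(\O)$. If a nonzero
$\alpha\in H$ has a zero on each $\gamma_i$ with $i\ne j$, then it has exactly two
zeros on $\gamma_j$, and they are simple.
\end{lem}

\begin{proof}
Let $B=\sum_{i\ne j}b_i$, where $b_i\in\gamma_i$. These divisors form a torus. By
Lemma~\ref{indep}, the space $V_B$ of forms in $H$ that vanish on $B$ has dimension
two, and it depends continuously on $B$. Call $B$ {\it good\/} if $K-B$ is linearly
equivalent to the pole divisor of a proper map $F$ to the right half plane with
degree vector $\one+\varepsilon_j$. In that case $V_B$ is spanned by $\alpha_0$ and
$iF\alpha_0$, where the divisor of $\alpha_0$ is the sum of $B$ and the poles of
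$F$. The divisor of any nonzero element of $V_B$ is then the sum of $B$ and a fiber
of $F$ lying in $b\O$, and such a fiber has two distinct points on $\gamma_j$. It
therefore suffices to show that every $B$ is good.

There is a good $B$. Indeed, let $D$ be the pole divisor of a map with degree
vector $\one+\varepsilon_j$. It has degree $g$, and $h^0(D)\ge2$, so some nonzero
form in $H$ vanishes on $D$. By parity, this form has a further zero $b_i$ on each
$\gamma_i$ with $i\ne j$. That accounts for all of its $2n$ zeros.

The good divisors form an open set. Near a good one, choose a basis
$\alpha_1,\alpha_2$ of $V_B$ that depends continuously on $B$. Once $B$ is
subtracted, the divisors of these two forms remain disjoint. Hence
$\alpha_1/\alpha_2$ is a continuous family of maps of degree $n+1$ from $X$ to the
sphere. They are real on $b\O$, and their winding numbers there do not change. Each
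of them thus takes every value in $\R\cup\{\infty\}$ at $n+1$ points of $b\O$, and
so takes no such value in $\O$. It is therefore a proper map to a half plane, with
degree vector $\one+\varepsilon_j$.

The good divisors also form a closed set. Suppose that good divisors $B_\nu$ tend
to $B$. Normalize the weights of the corresponding positive relations to have sum
one, and pass to a subsequence along which the points and weights converge. We get
a divisor $D$ equivalent to $K-B$, and a positive relation carried by some of its
points. The degree vector of this relation is at most $\one+\varepsilon_j$, and it
is not $\one$. Hence it equals $\one+\varepsilon_j$, and $B$ is good. Since the
torus is connected, the lemma follows.
\end{proof}

\begin{lem}
\label{noone}
If $\one\notin\S(\O)$, then $\S(\O)=E_j$ for some $j$.
\end{lem}

\begin{proof}
The degree $n$ is missing, so Theorem~\ref{thm1} shows that the degree $n+1$ is
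present. Thus $\one+\varepsilon_j\in\S(\O)$ for some $j$, and $E_j\subset\S(\O)$ by
(\ref{orthant}).

We first show that $\one+\varepsilon_k\notin\S(\O)$ when $k\ne j$. Choose $B$ as in
the last proof. The two-dimensional space $V_B$ contains a nonzero form with a
multiple zero at $b_k$. By Lemma~\ref{pencil}, this form also has a zero on
$\gamma_j$. If $\one+\varepsilon_k$ occurred, the same lemma, with $k$ in place of
$j$, would show that its zeros on $\gamma_k$ are simple.

Suppose now that some positive relation has only one point on $\gamma_j$, and
choose one for which the number $m$ of points is least. By what we have proved,
$m\ge n+2=g+1$. Any positive relation among some of these points still has exactly
one point on $\gamma_j$, so it must use all of them. There is consequently no other
linear relation among the $m$ vectors, apart from multiples of the given one, for
otherwise we could subtract a multiple of it and remove a point. Hence $m=g+1$, and
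the vectors span $H^*$. The same is true of every positive relation with $m$ points
that has only one of them on $\gamma_j$.

Since $m>n$, some curve carries two of the points. Slide one of them along the
curve until it meets a neighboring point. Before the collision, the set of
positions that admit a positive relation is open, because the vectors have rank
$g$. It is closed, because by minimality no normalized weight can tend to zero. So
a positive relation persists up to the collision, and in the limit we obtain one
with fewer than $m$ points. This contradiction shows that $\S(\O)=E_j$.
\end{proof}

Assume from now on that there is a proper map with degree vector $\one$, so that
$n\ge2$. If it is regular, then $\S(\O)=\N^n$ by Lemma~\ref{up}. Suppose that it is
not, and let $b_i\in\gamma_i$ be the poles of a corresponding map to the right half
plane. The divisor $2\sum b_i$ has degree $2g-2$. It is therefore the divisor of a
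form $\alpha\in H$, which is unique up to a real factor. This form has a constant
sign on each $\gamma_i-\{b_i\}$, and we call this the sign of $\gamma_i$. Both signs
occur, because $\int_{b\O}\alpha=0$.

\begin{lem}
\label{signs}
In this situation, the following statements hold.
\begin{enumerate}
\item If no other curve has the sign of $\gamma_j$, then $\one$ is the only element
of $\S(\O)$ with $d_j=1$.
\item If at least two curves have the sign opposite to that of $\gamma_j$, then
$E_j\subset\S(\O)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, take a proper map with $d_j=1$, and place its pole on
$\gamma_j$ at $b_j$. Evaluate the relation (\ref{rel}) on $\alpha$. The term at
$b_j$ is zero, and no two of the others have opposite signs. So every pole is a
zero of $\alpha$, and the degree vector is $\one$.

For the second statement, we may assume that $\alpha(y)<0$ at some $y\in\gamma_j$.
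Let $\sum a_i^0\kappa(b_i)=0$ be the given relation. Using arc length as a
parameter on each curve, put
$$\Psi(a,u,t)=\sum_{i=1}^n a_i\,\kappa(b_i+u_i)+t\,\kappa(y).$$
At $(a^0,0,0)$, the differential of $\Psi$ in the variables $(a,u)$ has as its image
the annihilator $\alpha^\perp$ of $\alpha$, which has dimension $n$. Its kernel
therefore has dimension $n$. By Lemma~\ref{indep}, the kernel vectors with $u=0$
form a line. Hence the $u$-components of the kernel vectors fill a hyperplane in
$\R^n$. The quadratic form
$$Q(u)=\tfrac12\sum_{i=1}^n a_i^0\,\alpha''(b_i)\,u_i^2$$
is positive definite on a two-dimensional subspace, by hypothesis. So there is a
kernel vector $v$ whose $u$-component $u^1$ satisfies $Q(u^1)>0$.

Let $\pi$ be a projection of $H^*$ onto $\alpha^\perp$. By the implicit function
theorem, the equation $\pi\Psi=0$ has a smooth family of solutions
$$(a,u)=(a^0,0)+\lambda v+O(\lambda^2+|t|),$$
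defined for small real $\lambda$ and $t$. Along this family, the one remaining
equation is
$$0=\langle\Psi,\alpha\rangle=\lambda^2Q(u^1)+t\,\alpha(y)
+O(|\lambda|^3+|\lambda t|+t^2).$$
It has a solution $t=\lambda^2Q(u^1)/|\alpha(y)|+O(|\lambda|^3)$, which is positive
for small $\lambda\ne0$. We have found a positive relation with degree vector
$\one+\varepsilon_j$, and (\ref{orthant}) applies.
\end{proof}

If each sign belongs to at least two curves, then $\S(\O)$ contains $\one$ and every
$E_j$, and so it equals $\N^n$. If $n\ge3$ and $\gamma_j$ is alone in its sign, the
two parts of the lemma give $\S(\O)=\{\one\}\cup E_j$. If $n=2$, the first part
applies to both curves and shows that $\S(\O)\subset\{\one\}\cup(E_1\cap E_2)$.
Equality then follows from Theorem~\ref{thm2}. This completes the proof of
Theorem~\ref{thm3}.

\section{Applications and remarks}
\label{sec7}
A smooth real algebraic curve is called dividing when its real points separate its
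complex points into two halves. Either half is a finite Riemann surface, and the
proper maps of that half to a half plane are the real rational functions that take
real values only at real points. Our theorems thus apply to every dividing curve of
genus $g$ with $n$ real components, with $p=(g+1-n)/2$. For example, the degrees of
such functions include all but at most $(g+1-n)/2$ of the integers from $n$ on. The
case $p=1$ is that of the dividing $(M-2)$-curves.

The gap theorem gives the exact set of degrees whenever Gabard's bound is attained.
If $\O$ has no proper map of degree less than $p+n$, then all $p$ exceptions have
been used up, and so every integer from $p+n$ on is a degree. This applies, in
particular, whenever the double carries no nonconstant meromorphic function of
degree less than $p+n$.

Unlike the number of Weierstrass gaps, the number of missing degrees can be smaller
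than $p$, as it is in the first case of Theorem~\ref{thm3}. We have not determined
which semigroups occur when $p\ge2$. For $n=1$, Theorem~\ref{thm1} says that
$\S(\O)\cup\{0\}$ is a numerical semigroup with at most $p$ gaps, and it is natural
to ask which of these arise. This is the analogue for bordered surfaces of
Hurwitz's problem on Weierstrass semigroups.

\end{document}
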